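\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\IsoRel}{\mathrm{IsoRel}}
\newcommand{\ExRel}{\mathrm{ExRel}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\maps}{\colon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sq}{^{\otimes 2}}

\begin{document}

\title{Props and the Synthesis of Nonlinear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
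\noindent
For circuits of linear resistors, we know which relations between potentials and currents can appear at the terminals, and we have complete diagrammatic rules for these relations. Here we treat nonlinear resistors, allowing any semialgebraic curve as a characteristic. We determine the image of the black-boxing functor: a relation is the behavior of a finite circuit if and only if it is semialgebraic, isotropic, and compatible with Kirchhoff's laws. Polynomial resistors give exactly the relations of this kind with a semialgebraic `content', and we find a complete presentation of the prop of relations having such a content. We then prove a passive synthesis theorem. Every smooth semialgebraic $n$-port through the origin with a symmetric positive definite conductance matrix can be realized exactly, on a whole cube of voltages, by finitely many increasing two-terminal resistors and ideal transformers. Near the origin no transformers are needed if the classical sign conditions hold strictly. The real analytic analogues of these synthesis theorems are false. The proofs use Abel's addition theorem, real algebra, and a positivity result for a cone of tensors arising from Tellegen's theorem.
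\end{abstract}

\section{Introduction}

In 1931, Brune \cite{Br} showed that a simple necessary condition on the impedance of a passive linear circuit is also sufficient. This set the pattern for network synthesis: find the laws obeyed by all circuits of some kind, and then prove that anything obeying these laws can be built. For nonlinear resistors the basic law emerged from work of Millar \cite{Mi}, Brayton and Moser \cite{BM}, and Smale \cite{Sm}. If $x_1,\dots,x_n$ are the voltages at the ports of a circuit and $p_1,\dots,p_n$ are the currents, the 2-form $\sum dp_i\wedge dx_i$ vanishes on the set of allowed states. Engineers call such a set `reciprocal', and geometers call it `isotropic'.

The converse is harder, because it asks us to assemble a relation among many variables from finitely many curves in the plane. Chua and his collaborators studied this problem in the 1970s \cite{CL,CC}. It is elementary when the currents are polynomials in the voltages, since any polynomial is a linear combination of powers of linear forms. Chua and Curtin \cite{CC} solved it for continuous piecewise-linear $n$-ports. However, connecting polynomial resistors already produces algebraic functions, multivalued relations and singularities. If we want to use only resistors whose current increases with voltage, even the polynomial case is far from clear. Recent work on such circuits \cite{SBH} studies the opposite process, that of eliminating internal nodes.

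Category theory gives these questions a precise form. Baez and Fong \cite{BF} showed that passing from a linear circuit to its behavior is a functor, called `black-boxing'. Baez, Coya and Rebro \cite{BCR} rebuilt this functor using props. They observed that their construction works for nonlinear elements once the target is enlarged to contain all the relations that arise, and carried this out for voltage and current sources. Which relations do arise? And what are the equations between them? In the linear and affine cases there are good answers \cite{BE,BSZ,CKP,BCC}. Beyond these there are presentations for piecewise-linear relations \cite{BoP} and calculi for algebraic varieties \cite{GSK}, and Baez and Pollard \cite{BP} have black-boxed reaction networks using semialgebraic relations. None of these nonlinear theories imposes reciprocity.

We take the set $\LL$ of circuit elements to consist of all semialgebraic curves in the voltage--current plane, and construct a morphism of props
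\[ \blacksquare\maps\Circ_\LL\to\IsoRel \]
whose target consists of semialgebraic isotropic relations. We prove three main results.
\begin{itemize}
\item The image of $\blacksquare$ consists of \emph{all} the relations in $\IsoRel$ that conserve current and depend only on differences of potential (Theorem \ref{thm:synthesis}). This is a global statement, with no smoothness or transversality hypothesis.
\item Polynomial resistors, together with a ground wire, generate the sub-prop $\ExRel$ of `exact' relations. We give a complete presentation of this prop (Theorem \ref{thm:presentation}).
\item If $p(x)$ is smooth and semialgebraic near a cube about the origin, $p(0)=0$, and $\partial p/\partial x$ is symmetric and positive definite, then $p$ is realized exactly on that cube by increasing resistors and ideal transformers (Theorem \ref{thm:passive}). Under the natural sign conditions the transformers can be removed locally (Theorem \ref{thm:transformerless}).
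\end{itemize}
The circuits in the first result use negative resistances and are highly degenerate. Those in the third are passive, and the port voltages determine the state of every resistor. All our results concern time-independent behavior, and we give no bound on the number of elements.

Why should finitely many curves suffice? Reciprocity says that $p\,dx$ is closed, so locally it is the differential of a function, Millar's `content'. This function is usually transcendental, but it is the integral of an algebraic 1-form. Abel's addition theorem splits any such integral into finitely many integrals along curves, and each of these can be supplied by one resistor. Algebraicity is essential: we exhibit an analytic reciprocal 2-port that no network of analytic resistors realizes.

\subsubsection*{Plan of the paper}

In Section \ref{sec:isotropic} we define $\IsoRel$ and $\ExRel$, and in Section \ref{sec:blackbox} we construct the black-boxing functor. In Section \ref{sec:abel} we prove the version of Abel's theorem that we need. In Section \ref{sec:synthesis} we use it to find the image of black-boxing.

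In Section \ref{sec:presentation} we present $\ExRel$, using a rewriting lemma proved in Appendix \ref{app:rewriting}. In Section \ref{sec:passive} we turn to passive synthesis, which rests on an estimate proved in Appendix \ref{app:estimate}. Finally, in Section \ref{sec:limits} we show that no countable stock of resistors can supplement the polynomial ones to give every behavior, and we give the analytic counterexample.

\section{The prop of isotropic relations}
\label{sec:isotropic}

We freely use basic semialgebraic geometry \cite{BCR}. A map is semialgebraic if its graph is; it need not be continuous. Images of semialgebraic sets under such maps are semialgebraic, and every semialgebraic surjection has a semialgebraic section. A map or manifold is \define{Nash} if it is smooth and semialgebraic, and then it is analytic. A semialgebraic map on an open set is Nash on a dense open subset. This lets us use differential forms on singular sets.

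\begin{definition}
A \define{semialgebraic $k$-form} on a semialgebraic set $M$ is a finite sum of expressions $g\,df_1\wedge\cdots\wedge df_k$ with $g,f_i\maps M\to\R$ semialgebraic. Two such forms are \define{equal} if their pullbacks along every semialgebraic map $U\to M$, with $U$ open in some $\R^d$, agree on a dense open subset of $U$.
\end{definition}

Pullback along semialgebraic maps and the operator $d$ respect this equality. It can be checked on the pieces of any finite semialgebraic partition of $M$, since the interiors of their preimages have dense union in $U$. For Nash forms on a Nash manifold it is the usual equality.

As in \cite{BCR}, each wire carries a potential $\phi$ and a current $I$. By a \define{relation} $R\maps m\to n$ we mean a subset of $(\R^2)^m\times(\R^2)^n$, with inputs $(\phi_i,I_i)$ and outputs $(\phi'_j,I'_j)$. If $R$ is semialgebraic it carries the 1-form
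\[ \theta_R=\sum_j I'_j\,d\phi'_j-\sum_i I_i\,d\phi_i . \]

\begin{definition}
A semialgebraic relation $R$ is \define{isotropic} if $d\theta_R=0$. It is \define{exact} if $\theta_R=dS$ for a semialgebraic function $S\maps R\to\R$, called a \define{content}. It is \define{Kirchhoff} if $\sum I_i=\sum I'_j$ on $R$ and $R$ is invariant under adding one constant to all the potentials.
\end{definition}

Linear Kirchhoff relations were studied by Cockett, Kalra and Prakash \cite{CKP}.

\begin{proposition}
Under composition and cartesian product, the isotropic relations form a prop $\IsoRel$. The exact relations form a sub-prop $\ExRel$, and the isotropic Kirchhoff relations form another.
\end{proposition}

\begin{proof}
A composite $R'R$ of semialgebraic relations is semialgebraic. For each of its points, choose the intermediate potentials and currents semialgebraically. This gives maps $a\maps R'R\to R$ and $b\maps R'R\to R'$ with $\theta_{R'R}=a^*\theta_R+b^*\theta_{R'}$, since the intermediate terms cancel. So composition preserves isotropy and exactness. The remaining checks are immediate.
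\end{proof}

\section{Black-boxing nonlinear circuits}
\label{sec:blackbox}

\begin{definition}
A \define{resistor} is a semialgebraic set $\Gamma$ of dimension at most 1 in the $(V,I)$-plane. It is \define{polynomial} if it is the graph $I=g(V)$ of a polynomial $g$. Let $\LL$ be the set of all resistors.
\end{definition}

This includes linear resistors of either sign, voltage and current sources, and ideal diodes. A morphism $m\to n$ in the prop $\Circ_\LL$ is an isomorphism class of finite directed graphs with edges labeled by $\LL$ and with $m$ inputs and $n$ outputs attached to nodes. This prop is the coproduct of $\mathrm{FinCospan}$ and the free prop on one unary operation for each label \cite[Prop.\ 7.3]{BCR}. Black-boxing sends the four Frobenius generators $\mu,\iota,\delta,\epsilon$ of $\mathrm{FinCospan}$ to the relations saying that all potentials agree and current is conserved \cite[Sec.\ 8]{BCR}.

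\begin{proposition}
\label{prop:blackbox}
This extends uniquely to a morphism of props $\blacksquare\maps\Circ_\LL\to\IsoRel$ with
\[ \blacksquare(\Gamma)=\{(\phi_1,I,\phi_2,I):\ (\phi_2-\phi_1,I)\in\Gamma\}. \]
Every relation in its image is Kirchhoff, and circuits of polynomial resistors give exact relations.
\end{proposition}

\begin{proof}
It suffices to check the generators, which are clearly sent to Kirchhoff relations. For the Frobenius generators $\theta=0$. For a resistor $\theta=I\,dV$, and $dI\wedge dV=0$ because $\dim\Gamma\le 1$. If $I=g(V)$ is a polynomial, an antiderivative of $g$ is a content.
\end{proof}

\begin{example}
The resistors $I=V^2$ and $I=-V^2$ in series allow only $V=I=0$. This behavior is isotropic but too small to be Lagrangian, which explains our choice of target.
\end{example}

Using cups and caps we can turn any input into an output, reversing the sign of its current. So it is enough to study relations $0\to n+1$. Number the terminals $0,\dots,n$ and put $x_i=\phi_i-\phi_0$ and $p_i=I_i$ for $i\ge1$. Then Kirchhoff relations correspond to \define{$n$-ports}, meaning sets of pairs $(x,p)\in\R^n\times\R^n$, and $\theta$ becomes $p\,dx=\sum p_i\,dx_i$. Unwinding the definitions, $(x,p)$ lies in the behavior of a circuit just when $x$ extends to potentials on all the nodes and there are edge currents $I_j$ with
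\[ (V_j,I_j)\in\Gamma_j,\qquad p\,dx=\sum_j I_j\,dV_j . \]
Here $V_j$ is the voltage across the $j$th edge. The second condition, an equation between linear functions of the node potentials, is Kirchhoff's current law. Ideal transformers allow the $V_j$ to be arbitrary linear forms:

\begin{definition}
A \define{network} consists of resistors $\Gamma_1,\dots,\Gamma_r$ and linear forms $\ell_1,\dots,\ell_r$ in the port voltages $x$ and some internal variables $y$. Its \define{behavior} is the set of $(x,p)$ for which there exist $y$ and $I_1,\dots,I_r$ with $(\ell_j(x,y),I_j)\in\Gamma_j$ and $p\,dx=\sum I_j\,d\ell_j$.
\end{definition}

We reserve the word `circuit' for morphisms in $\Circ_\LL$. When negative resistances are allowed, familiar tricks reduce networks to circuits, and let us add a polynomial to the content.

\begin{lemma}
\label{lem:network}
Given a network and a polynomial $F(x,y)$, the set of $(x,p)$ for which
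\begin{equation}
\label{eq:network}
(\ell_j(x,y),I_j)\in\Gamma_j,\qquad p\,dx=dF+\sum_j I_j\,d\ell_j
\end{equation}
has a solution is the behavior of a circuit made of the $\Gamma_j$ and polynomial resistors of degree at most 2.
\end{lemma}

\begin{proof}
Write $w=(x,y)$. If $F=G(w,w_aw_b)$, replacing $F$ by $G(w,z)+\lambda(w_aw_b-z)$, with new internal variables $z$ and $\lambda$, leaves the $n$-port unchanged. Repeating this, we may assume $\deg F\le3$. Then $F$ is a constant plus a sum of terms $c\ell^k$ with $\ell$ linear and $1\le k\le3$. Each term acts as a resistor $I=ckV^{k-1}$. So we may assume $F=0$.

Now take terminal 0 together with one node for each of the variables $x_i,y_i$ and new variables $v_j,\lambda_j$, all regarded as potentials relative to terminal 0. Join terminal 0 to $v_j$ by $\Gamma_j$. Like any quadratic form in these variables, $Q=\sum\lambda_j(\ell_j-v_j)$ is a linear combination of squared potential differences between nodes. So by adding linear resistors we can make the current law read $p\,dx=dQ+\sum I_j\,dv_j$. This says that $v_j=\ell_j$, $\lambda_j=I_j$ and $p\,dx=\sum I_j\,d\ell_j$.
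\end{proof}

\section{Closed forms and curves}
\label{sec:abel}

The following fact belongs to the theory of generalized Albanese varieties; see Serre \cite{Se} and Faltings and W\"ustholz \cite{FW}. We recall how it follows from standard results.

\begin{proposition}
\label{prop:albanese}
Let $\alpha$ be a closed regular 1-form on a smooth connected complex affine variety $U$. Then there are a connected commutative algebraic group $G$, a morphism $a\maps U\to G$ and an invariant regular 1-form $\omega$ on $G$ with $\alpha=a^*\omega$.
\end{proposition}

\begin{proof}
The quasi-Albanese map from $U$ to a semi-abelian variety $G_0$ induces an isomorphism on $H^1(-,\CC)$ \cite{Ii}. There is an extension $G_1$ of $G_0$ by a vector group such that every class in $H^1(G_1,\CC)=H^1(G_0,\CC)$ contains an invariant regular form \cite[Sec.\ 10.1]{De}. Torsors under vector groups over an affine variety are trivial, so the map lifts to $a_1\maps U\to G_1$. Thus $\alpha-a_1^*\omega_1$ has no periods for some invariant $\omega_1$. By the algebraic de Rham theorem \cite{Gr} it equals $dh$ for a regular function $h$. Take $G=G_1\times\CC$ and $a=(a_1,h)$.
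\end{proof}

Since $G$ is quasi-projective, we can regard it as a Nash manifold with Nash group operations. Invariance of $\omega$ gives the addition theorem
\begin{equation}
\label{eq:addition}
(a_1+\cdots+a_r)^*\omega=a_1^*\omega+\cdots+a_r^*\omega
\end{equation}
for any smooth maps $a_j$ into $G$.

\begin{lemma}
\label{lem:curves}
There are semialgebraic sets $C_1,\dots,C_r\subseteq G$ of real dimension at most 1 with $G=C_1+\cdots+C_r$.
\end{lemma}

\begin{proof}
Choose Nash arcs $c_j$ through 0 whose tangent vectors form a real basis of $T_0G$. Then $t\mapsto\sum c_j(t_j)$ is a Nash chart onto a neighborhood $B$ of 0. By Chevalley's theorem, $G$ has an algebraic subgroup $H\cong\CC^k\times(\CC^*)^l$ with $G/H$ an abelian variety. As $G/H$ is compact, $G=C_0+B+H$ for a finite set $C_0$. Finally, $B$ is a sum of arcs, and $H$ is a sum of lines, rays and circles.
\end{proof}

Over $\CC$, and generically, the principle that closed 1-forms come from curves is not new; compare \cite{Ro}. Circuits require a version that is real and global.

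\begin{theorem}
\label{thm:abel}
If $\alpha$ is a semialgebraic 1-form on $M$ with $d\alpha=0$, then
\[ \alpha=\sum_{j=1}^r I_j\,dV_j \]
for some semialgebraic maps $(V_j,I_j)\maps M\to\R^2$ whose images have dimension at most 1.
\end{theorem}

\begin{proof}
Replacing $M$ by the graph of the functions appearing in $\alpha$, we may assume $M\subseteq\R^N$ and $\alpha$ has polynomial coefficients. We may treat the pieces of a finite partition separately, extending functions by zero to the other pieces. We use induction on $d=\dim M$, the case $d\le0$ being trivial.

The Zariski closure of $M$ in $\CC^N$ has dimension $d$. Choose disjoint smooth affine dense open subsets of its $d$-dimensional components. The part of $M$ outside these has smaller dimension. So we may assume that $M$ lies in one of them, say $U$. Now $M$ contains a Nash manifold of dimension $d$. This is Zariski dense in $U$, and its tangent spaces, which lie in $\R^N$, span those of $U$ over $\CC$. Hence $d\alpha=0$ on $U$.

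Write $\alpha=a^*\omega$ using Proposition \ref{prop:albanese}. Since $\alpha$ is real on $M$, it equals $a^*\mathrm{Re}\,\omega$ there. A semialgebraic section of the sum map $\prod C_j\to G$ gives semialgebraic maps $a_j\maps M\to C_j$ with $a=\sum a_j$. Cut $C_j$ into finitely many points and Nash arcs. On each arc choose a Nash coordinate $V$ and write $\mathrm{Re}\,\omega=I\,dV$, and at the points put $V=I=0$. Let $(V_j,I_j)=(V,I)\circ a_j$. After pullback to any open semialgebraic set all these maps are generically smooth, so Equation \eqref{eq:addition} gives the result.
\end{proof}

\section{Synthesizing nonlinear circuits}
\label{sec:synthesis}

\begin{theorem}
\label{thm:synthesis}
A relation is the behavior of a circuit in $\Circ_\LL$ if and only if it is semialgebraic, Kirchhoff and isotropic. It is the behavior of a circuit of polynomial resistors if and only if it is semialgebraic, Kirchhoff and exact, and then resistors of degree at most 2 suffice.
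\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:blackbox}. The two relations $0\to0$ are the behaviors of the empty circuit and of an isolated resistor $I=1$. So consider an isotropic $n$-port $\Lambda$. On $\Lambda$ we can write
\[ p\,dx=dS+\sum_{j=1}^r I_j\,dV_j \]
with $S$ semialgebraic and $(V_j,I_j)$ taking values in a resistor $\Gamma_j$. In general this follows from Theorem \ref{thm:abel}, with $S=0$. In the exact case we take $r=0$.

Let $M$ be the image of $\Lambda$ under $(x,p,S,V,I)$, and call the ambient coordinates $w=(x,\xi,s,v,\eta)$. Then the polynomial form
\[ \beta=\xi\,dx-ds-\eta\,dv \]
vanishes on $M$. Partition $M$ into finitely many Nash manifolds $M_i$ such that, at each point of $M_i$, the conormal space is spanned by differentials of polynomials vanishing on $M_i$. To do this, take the interior of $M$ in the top-dimensional nonsingular locus of its real Zariski closure, and repeat with the remainder, which has smaller dimension. Add one more coordinate to $w$ and replace $M$ by $\bigcup M_i\times\{i\}$. Now if $g_1,\dots,g_m$ generate the ideal of $M$, their differentials span the conormal space at every point. Hence the semialgebraic set
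\[ W=\Big\{(w,\lambda):\ w\in M,\ \ \beta=\sum_k\lambda_k\,dg_k\text{ at }w\Big\} \]
projects onto $M$. Like any semialgebraic set, $W$ is the projection of the real zero set of some polynomial $f(w,\lambda,u)$. Put
\[ F=s+\sum_k\lambda_kg_k(w)+z^3+f(w,\lambda,u)^2z,\qquad \ell_j=v_j, \]
and regard all variables except $x$ as internal.

Consider Equation \eqref{eq:network}. Its $dz$ component is $3z^2+f^2=0$, which says $z=f=0$. At such points $(w,\lambda)\in W$, and the last two terms of $F$ have zero differential. So $dF=ds+\beta=\xi\,dx-\eta\,dv$ there, and the other components say exactly that $p=\xi$ and $I_j=\eta_j$. The condition $(v_j,\eta_j)\in\Gamma_j$ holds everywhere on $M$. Thus Equation \eqref{eq:network} defines $\Lambda$, and Lemma \ref{lem:network} provides the circuit.
\end{proof}

\begin{example}
The ideal diode, given by $V\le0$, $I\ge0$ and $VI=0$, has content 0. So it can be built exactly from resistors of degree at most 2. The constant-power load $VI=1$ cannot be built from any polynomial resistors, since $\log|V|$ is not semialgebraic on any interval.
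\end{example}

\section{Presenting the prop of exact relations}
\label{sec:presentation}

Grounding terminal 0 removes the Kirchhoff condition, so $\ExRel$ is the prop of behaviors of polynomial circuits with a ground. To present it we use more convenient generators.

Let $\Poly$ be the prop whose morphisms are polynomial maps $\R^m\to\R^n$. It is generated by copying $\delta$, deletion $\epsilon$, addition, multiplication and real constants. Its equations are those of a cocommutative comonoid and of a commutative $\R$-algebra, together with those saying that the algebra operations are comonoid homomorphisms \cite{BSZ2}. Adjoin morphisms $\mu\maps2\to1$ and $\iota\maps0\to1$ making $(\mu,\iota,\delta,\epsilon)$ an extraspecial commutative Frobenius monoid, and one more morphism $e\maps1\to0$.

We interpret a polynomial map $f$ as the nonlinear transformer
\[ \phi'=f(\phi),\qquad I=(\partial f/\partial\phi)^TI' , \]
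for which $\theta=0$. This is functorial by the chain rule, and it gives $\delta$ and $\epsilon$ their usual meaning as junctions. We interpret $\mu$ and $\iota$ as junctions too, and $e$ as the unit current source $I=1$.

It is easiest to write string diagrams with variables, much as in the sum-over-paths calculus for quantum circuits \cite{Am}. We write a morphism $\Phi\maps n\to0$ as $\Phi(x_1,\dots,x_n)$, and precomposition with a polynomial map as substitution. We define
\[ \Phi\Psi=(\Phi\otimes\Psi)\circ\delta_n,\qquad 1=\epsilon^{\otimes n},\qquad \int_y\Phi(x,y)=\Phi\circ(\mathrm{id}\otimes\iota), \]
where $\delta_n$ copies all $n$ variables. This product is commutative and associative, with unit 1, and is preserved by substitution. Integrals commute with each other, and with factors and substitutions not involving their variable, and $\int_y1=1$. These rules follow from the structure already imposed. Finally, put
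\[ e^F=e\circ F,\qquad \br{x}=\int_ye^{y^3+x^2y},\qquad [t]=\br{t^2-t}. \]
As relations, products are parallel connections, $\int_y$ turns a terminal into an internal node, and $e^F$ is the graph of $dF$. Thus $\int_ye^{F(x,y)}$ denotes the set
\begin{equation}
\label{eq:generating}
\{(x,\partial_xF):\ \partial_yF=0\}
\end{equation}
with `generating family' $F$, and $\br{f}$ denotes $\{(x,0):f(x)=0\}$.

\begin{definition}
Let $P$ be the prop obtained by imposing these further equations, in which each variable is a single wire:
\begin{enumerate}
\item[(E1)] $e^{x+y}=e^xe^y$ and $e^0=1$;
\item[(E2)] ${+}\circ(\mathrm{id}\otimes\iota)=\iota\circ\epsilon$;
\item[(E3)] $(\epsilon\circ\mu)(x,y)=\int_ze^{z(x-y)}$;
\item[(E4)] $\br{0}=1$ and $\br{x}\br{y+xz}=\br{x}\br{y}=\br{x^2+y^2}$;
\item[(E5)] $\int_y\br{f}=1$ when $f$ is $x^2y-x$, $\ y^4-x^2$, $\ y^2-x_1^2-x_2^2$, or $y^d+x_1y^{d-1}+\cdots+x_d$ with $d$ odd;
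\item[(E6)] $\int_t[t]\br{tx}=\int_t[t]\br{x-tx}=1$ and $[t]\int_y\br{x-ty}=[t]\br{x-tx}$;
\item[(E7)] $\br{x}\br{y}e^{xy}=\br{x}\br{y}$, and $[t]\,e^{c(3t^2-2t^3)}=[t]$ for $c\in\R$;
\item[(E8)] $\int_y\br{y}e^{xy}=\br{x}$.
\end{enumerate}
\end{definition}

Apart from their dependence on real scalars, these are finitely many equations plus one for each odd degree. Using the descriptions above, each can be read off as a true equation between relations. So our interpretation defines a morphism of props $P\to\ExRel$.

\begin{theorem}
\label{thm:presentation}
The morphism $P\to\ExRel$ is an isomorphism.
\end{theorem}

The proof uses the following lemma, proved in Appendix \ref{app:rewriting}.

\begin{lemma}
\label{lem:rewriting}
The following hold in $P$.
\begin{enumerate}
\item A product $\br{f_1}\cdots\br{f_k}$ depends only on the common real zero set $X$ of the $f_i$. We call it $\br{X}$.
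\item If a real algebraic set $Y$ projects onto a real algebraic set $X$ under $(x,y)\mapsto x$, then $\int_y\br{Y}=\br{X}$.
\item If all first partial derivatives of a polynomial $H$ vanish on $X$, then $\br{X}e^H=\br{X}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
Bending outputs with the cup $\epsilon\circ\mu$ gives a bijection $g\mapsto\hat g$ from morphisms $m\to n$ to morphisms $m+n\to0$, in both props. The exact case of the proof of Theorem \ref{thm:synthesis} shows that every exact relation with no outputs has the form \eqref{eq:generating}. This proves surjectivity.

Next, every $\hat g$ in $P$ has the form $\int_ye^F$, where $y$ is now a list of variables. Indeed, such expressions are closed under substitution, products and integration, by (E1), and they include the cup, by (E3). For a polynomial map, $\mu$ or $\iota$, the morphism $\hat g$ is a product of cups with polynomials substituted, while $\hat e=e^x$. Tensor products become products, and $\widehat{hg}(x,z)=\int_y\hat g(x,y)\hat h(y,z)$.

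We claim that such an integral can be restricted to its stationary points. Let $z$ be a list of variables as long as $y$. By (E8), part 3 of the lemma, the translation invariance (E2), and (E5) with $d=1$, we have
\begin{align*}
\int_y\br{\partial_yF=0}\,e^F&=\int_{y,z}\br{z=0}\,e^{F+z\cdot\partial_yF}
=\int_z\br{z=0}\int_ye^{F(x,y+z)}\\
&=\int_z\br{z=0}\int_ye^{F(x,y)}=\int_ye^F.
\end{align*}

Now suppose $F(x,y)$ and $G(x,z)$ generate the same relation, and let
\[ X=\{(x,y,z):\ \partial_yF=0,\ \partial_zG=0,\ \partial_xF=\partial_xG\}. \]
Our assumption says precisely that $X$ projects onto both $\{\partial_yF=0\}$ and $\{\partial_zG=0\}$. Also, all first partial derivatives of $F-G$ vanish on $X$. So by the claim and the lemma,
\[ \int_ye^F=\int_{y,z}\br{X}e^F=\int_{y,z}\br{X}e^G=\int_ze^G.\qedhere \]
\end{proof}

\section{Passive circuits}
\label{sec:passive}

We now restrict to resistors that dissipate power and have positive differential conductance.

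\begin{definition}
A resistor is \define{increasing} if it is the graph $I=g(V)$ of a Nash function on an open interval containing 0, with $g(0)=0$ and $g'>0$. A network \define{realizes} a map $p$ on a set $D\subseteq\R^n$ if the part of its behavior lying over $D$ is the graph of $p|_D$.
\end{definition}

For two solutions of a network with the same port voltages we have
\[ \sum_j(I_j-\tilde I_j)(V_j-\tilde V_j)=0. \]
If the resistors are increasing, every term must vanish. So the port voltages determine all the $V_j$ and $I_j$, and hence $p$. To show that such a network realizes a map, we need only exhibit solutions.

\begin{theorem}
\label{thm:passive}
Let $p$ be a Nash map from a neighborhood of a cube $D=[-c,c]^n$ to $\R^n$, with $p(0)=0$, and suppose its conductance matrix $Y(x)=\partial p/\partial x$ is invertible at 0. Then some network of increasing resistors realizes $p$ on $D$ if and only if $Y(x)$ is symmetric and positive definite for all $x\in D$.
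\end{theorem}

In terms of optimization, this implies that a function with Nash gradient and positive definite Hessian on $D$ is exactly $\min_y\sum_jG_j(\ell_j(x,y))$ for finitely many convex functions $G_j$ of one variable.

We first turn the problem into one about tensors. The idea is analogous to Yannakakis' factorization criterion for lifts of polytopes \cite{Ya}, and to the tensor evaluation used by Scheiderer \cite{Sc} for second-order cone representations.

Rescale so that $c=1$. Let $\A$ be the algebra of functions on $D$ that extend to Nash functions on a neighborhood. We work in the algebraic tensor product $(\A/\R)\otimes_\R(\A/\R)$. Let $\K$ be the convex cone of finite sums of tensors
\[ u\otimes g(u) \]
with $u\in\A$, and $g$ Nash with $g'>0$ near the interval $u(D)$. Write $T\preceq T'$ if $T'-T\in\K$. Let $\mathcal S$ be the space of smooth functions whose first partial derivatives lie in $\A$, and for $S\in\mathcal S$ put
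\[ T_S=\sum_ix_i\otimes\partial_iS. \]

\begin{lemma}
\label{lem:tellegen}
If $T_S\in\K$ and $\nabla S(0)=0$, then a network of increasing resistors realizes $p=\nabla S$ on $D$.
\end{lemma}

\begin{proof}
Identify $\A/\R$ with the functions vanishing at 0. Then $T_S=\sum V_j\otimes I_j$, where $(V_j,I_j)$ maps $D$ into an increasing resistor $\Gamma_j$. Evaluating the two factors at different points gives Tellegen's identity \cite{Te}:
\[ x\cdot p(x')=\sum_jV_j(x)I_j(x')\qquad(x,x'\in D). \]
Let $W$ be the linear span of the vectors $(x,V(x))$. It projects onto $\R^n$, so it has linear coordinates $(x,y)$. Let $\ell_j$ be the $j$th $V$-coordinate on $W$. The identity says that $p(x')\,dx=\sum I_j(x')\,d\ell_j$ on $W$. So the point $(x',V(x'))\in W$ and the currents $I_j(x')$ solve the network $(\Gamma_j,\ell_j)$, with port currents $p(x')$.
\end{proof}

Put $E=\sum x_i\otimes x_i\in\K$, and define a seminorm, possibly infinite, by
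\[ \|T\|=\inf\{a>0:\ -aE\preceq T\preceq aE\}. \]
Let $|\cdot|_k$ be the $C^k$ norm on $D$. The next result, proved in Appendix \ref{app:estimate}, lets us pass from approximate synthesis to exact synthesis.

\begin{proposition}
\label{prop:estimate}
There are constants $C$ and $k$, depending only on $n$, with $\|T_S\|\le C|S|_k$ for all $S\in\mathcal S$.
\end{proposition}

\begin{lemma}
\label{lem:density}
Any smooth convex function on a neighborhood of $D$ can be approximated in each norm $|\cdot|_k$ by functions $S_0\in\mathcal S$ with $T_{S_0}\in\K$.
\end{lemma}

\begin{proof}
We use the logarithmic barrier of linear programming. Given affine functions $a_1,\dots,a_m$ and $\kappa>0$, let $t(x)>\max a_i(x)$ be the unique number for which the quantities $\lambda_i=\kappa/(t-a_i)$ sum to 1. By the implicit function theorem $t$ is Nash on $\R^n$. The function
\[ B=t-\kappa\sum_i\log(t-a_i) \]
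has $dB=\sum\lambda_i\,da_i$, so $B\in\mathcal S$. Since $\sum\lambda_i$ is constant,
\[ T_B=\sum_ia_i\otimes\lambda_i=\sum_i(a_i-t)\otimes\lambda_i . \]
This lies in $\K$, because $-\kappa/V$ has positive derivative for $V<0$. Moreover $\kappa\le t-\max a_i\le m\kappa$, so $B\to\max a_i$ locally uniformly as $\kappa\to0$.

Now let $S_1$ be the given convex function. Choose a smooth probability density $\chi$ with small support so that $S_1*\chi$ is close to $S_1$ in $|\cdot|_k$. On a cube slightly larger than $D$, approximate $S_1$ uniformly by a maximum of affine functions, and this by a function $B$. With $\chi$ fixed, this makes $B*\chi$ close to $S_1*\chi$ in $|\cdot|_k$. Finally, approximate $B*\chi$ in $|\cdot|_k$ by a Riemann sum $S_0$. This is a nonnegative combination of translates of $B$, each of the same type as $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:passive}]
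Suppose $Y$ is symmetric and positive definite on $D$. By analyticity $p=\nabla S$ on a larger cube, and $S_1=S-\frac{\varepsilon}{2}|x|^2$ is convex near $D$ for some $\varepsilon>0$. By Lemma \ref{lem:density} and Proposition \ref{prop:estimate} there is an $S_0$ with $T_{S_0}\in\K$ and $\|T_{S_1-S_0}\|<\varepsilon$. Then
\[ T_S=T_{S_0}+(\varepsilon E+T_{S_1-S_0})\in\K, \]
and Lemma \ref{lem:tellegen} gives the network.

Conversely, take a network of increasing resistors $g_j$, and discard internal directions on which every $\ell_j$ vanishes. The implicit function theorem then applies to the equations $\sum g_j(\ell_j)\partial_y\ell_j=0$. It shows that $Y(x)$ is the symmetric matrix of the quadratic form $\xi\mapsto\min_\eta\sum g_j'(V_j)\,\ell_j(\xi,\eta)^2$. This form is nonnegative, and its kernel does not depend on $x$. Since it is nondegenerate at 0, it is positive definite everywhere.
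\end{proof}

Without transformers there is a further constraint. Applying the maximum principle to the linearized circuit shows that $Y$ has nonpositive off-diagonal entries and nonnegative row sums. Locally, the strict form of this condition is sufficient.

\begin{theorem}
\label{thm:transformerless}
Let $p$ be Nash near $0\in\R^n$, with $p(0)=0$ and $Y(x)$ symmetric. If $Y(0)$ has negative off-diagonal entries and positive row sums, then a circuit of increasing resistors, with no transformers, realizes $p$ on a neighborhood of 0.
\end{theorem}

\begin{proof}
The matrix $Y=Y(0)$ is positive definite by diagonal dominance, so Theorem \ref{thm:passive} gives a network on a small cube. Write its voltages as $V=Ax+By$ with $B$ injective, and its currents as $I=GV+J$. Here $G$ is diagonal with entries $g_j'(0)$, and $J_j=h_j(V_j)$ with $h_j(0)=h_j'(0)=0$. Eliminating $y$ from $B^TI=0$ and $p=A^TI$ gives
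\begin{equation}
\label{eq:hybrid}
V=Mx-CJ,\qquad p=Yx+M^TJ,
\end{equation}
where $C=B(B^TGB)^{-1}B^T$ and $M=(1-CG)A$.

Take the $n+1$ terminals and two new nodes for each $j$. Let $U_j$ be the voltage across the $j$th pair, and let $m_j$ be its average potential minus the average potential of the terminals. Consider the quadratic form
\[ Q=x^TYx+(U-\varepsilon Mx)^T(1+\varepsilon^2C)^{-1}(U-\varepsilon Mx)+\kappa\Big(\sum_jm_j^2+\sum_{j<k}(m_j-m_k)^2\Big) \]
in the node potentials. For $\varepsilon=0$ and small $\kappa>0$, all its off-diagonal coefficients are negative. Indeed, the first term ensures this for two terminals, the second for the two nodes of a pair, and the third in all other cases. The same then holds for small $\varepsilon>0$. Since $Q$ depends only on potential differences, $Q/2$ is the content of a complete graph of positive linear resistors.

Across the $j$th pair, add the element whose voltage and current are parametrized by
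\[ (U_j,J_j')=\big(\varepsilon V_j-h_j(V_j)/\varepsilon,\ h_j(V_j)/\varepsilon\big). \]
Near the origin this is the graph of a Nash function with slope 0 at 0. So, merged with the linear resistor parallel to it, it becomes an increasing resistor on a small interval. The current law $p\,dx=\frac12dQ+\sum J_j'\,dU_j$ says that all $m_j=0$ and
\[ U=\varepsilon Mx-(1+\varepsilon^2C)J',\qquad p=Yx+\varepsilon M^TJ'. \]
Substituting the parametrization turns these into Equation \eqref{eq:hybrid}. So for small $x$ each solution of the original network gives a solution of this circuit with the same $p$.
\end{proof}

\section{Limits of synthesis}
\label{sec:limits}

The resistors in Theorem \ref{thm:synthesis} depend on the relation being realized. This cannot be avoided.

\begin{proposition}
Given countably many resistors, there is a resistor that cannot be built from these and the polynomial resistors.
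\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:albanese} to $I\,dV$ on a smooth affine open part of each irreducible curve in the complex Zariski closures of the given resistors. We get countably many groups $G$. Only countably many elliptic curves, up to isomorphism, map nontrivially to their abelian quotients. Choose $c\in\R$ so that the elliptic curve $X$ given by $y^2=V^3+V+c$ is not among them.

Suppose the resistor $I^2(V^3+V+c)=1$ could be built. Choosing internal states semialgebraically gives an identity $dV/y=dS+\sum I_j\,dV_j$ between Nash functions on an interval, with each $(V_j,I_j)$ a nonconstant map to one of our curves. These functions generate the function field of a finite branched cover of $X$. Sum the identity over the fibers of this cover. By Equation \eqref{eq:addition}, a positive multiple of $dV/y$ equals $dS'+\sum b_j^*\omega_j$ for a rational function $S'$ and rational maps $b_j$ from $X$ to our groups. By the choice of $X$, each $b_j$ lands in a coset of the subgroup $\CC^k\times(\CC^*)^l$. Hence
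\[ dV/y=dh+\sum_ic_i\,d\log h_i \]
for rational functions $h,h_i$ on $X$, and we may take the $c_i$ linearly independent over $\mathbb Q$. Taking residues shows that each $h_i$ is constant. Then $h$ has no poles, so $dV/y=0$, which is absurd.
\end{proof}

Nor can we replace `semialgebraic' by `analytic'. Call the image of a real analytic map from an open interval to $\R^2$ an \define{analytic resistor}, and consider
\[ S(x_1,x_2)=\sum_{m\ge1}\exp(mx_1)\,m^{-x_2}\qquad(x_1<0). \]
This has positive definite Hessian. Ostrowski \cite{Os} proved that $\sum x^m/m^s$ obeys no algebraic partial differential equation, so the derivatives of $S$ are algebraically independent over $\R$. We adapt his counting argument, which goes back to Hilbert, from superpositions to networks.

\begin{proposition}
No network of analytic resistors realizes $\nabla S$ on any nonempty open set.
\end{proposition}

\begin{proof}
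Suppose one does, on an open set $O$. Parametrize its resistors by $\gamma_j(t_j)$ and put $w=(x,y,t)$ with $x\in O$. Let $\mathcal R$ be the algebra generated by the coordinates of $w$ and the components of all the derivatives $\gamma_j^{(i)}(t_j)$, $i\ge0$. The solutions of the network form the zero set $Z$ of some elements of $\mathcal R$, and the port currents lie in $\mathcal R$. The set $Z$ is a countable union of analytic manifolds. By Sard's theorem it contains a connected one, $N$, on which $x$ is a submersion.

Let $\mathfrak p\subseteq\mathcal R$ be the ideal of elements vanishing on $N$. Choose $w_0\in N$ where their differentials span a space of maximal dimension, and choose a basis $dh_1,\dots,dh_c$ of this space with $h_i\in\mathfrak p$. Extend $(h,x)$ to local coordinates $(h,x,z)$ using some of the coordinates of $w$, and let $\Delta\in\mathcal R$ be the Jacobian determinant. The coordinate vector fields $\partial_x$ and $\partial_z$ have coefficients in $\mathcal R[1/\Delta]$. For $g\in\mathfrak p$, maximality shows that $dg$ is a combination of the $dh_i$ along $N$ near $w_0$. So these vector fields preserve $\mathfrak p\mathcal R[1/\Delta]$. By Taylor expansion $\mathfrak p$ vanishes on $\{h=0\}$ near $w_0$, which is therefore contained in $Z$.

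On the surface $h=0$, $z=z(w_0)$, the port currents thus equal $\nabla S(x)$. Applying the vector fields $\partial_x$, we see that the derivatives of $S$ of orders $1,\dots,k$ are rational functions of $w$ and the $\gamma_j^{(i)}(t_j)$ with $i\le k+O(1)$. These are $O(k)$ functions, while there are more than $k^2/2$ such derivatives. This contradicts algebraic independence.
\end{proof}

\appendix

\section{Rewriting real algebraic sets}
\label{app:rewriting}

Here we prove Lemma \ref{lem:rewriting}. Say that $\Phi$ \define{absorbs} $\Psi$ if $\Phi\Psi=\Phi$.

\begin{proof}[Proof of part 1]
By (E4), $\Phi=\prod\br{f_i}$ absorbs $\br{g}$ for every $g$ in the ideal generated by the $f_i$. So $\Phi$ depends only on that ideal, and each $\br{g}$ is idempotent.

Next, $\br{x_1^2+\cdots+x_k^2}=\prod\br{x_i}$. For $k\le2$ this follows from (E4). For larger $k$, (E5) and induction give
\begin{align*}
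\br{x_1^2+\cdots+x_k^2}&=\int_y\br{y^2-x_1^2-x_2^2}\br{y^2+x_3^2+\cdots+x_k^2}\\
&=\int_y\br{x_1^2+x_2^2}\br{y}\br{x_3}\cdots\br{x_k}=\prod_i\br{x_i}.
\end{align*}
If $g$ vanishes on $X$, the real Nullstellensatz \cite[Sec.\ 4.1]{BCR} puts some $g^{2^a}+\sum h_i^2$ in the ideal, with $a\ge1$. So $\Phi$ absorbs $\br{g}\prod\br{h_i}$, and hence $\br{g}$. Two products with the same zero set thus absorb each other, so they are equal.
\end{proof}

For the other two parts we need enough roots to make semialgebraic choices polynomial. Given $X$, we may adjoin a variable $u$ subject to $f(a,u)=0$, where $f$ is one of the polynomials in (E5) and $a$ is a tuple of polynomials in the old variables. Call the result $X'$ of finitely many such steps a \define{cover} of $X$. It projects onto $X$, and (E5) gives $\int_u\br{X'}=\br{X}$, integrating over all the new variables.

Now adjoin one variable for every choice of $f$ and $a$, and repeat this countably many times. We get a polynomial ring $B\supseteq\R[x]$. Any finite set of its variables belongs to a cover built from these equations. Let $J\subseteq B$ be the directed union of the vanishing ideals of these covers, and put $A=B/J$.

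Every $a\in A$ has $a=a^2u$ for some $u$, so $A$ is von Neumann regular. Thus its spectrum is compact with a basis of clopen sets, and each localization $A_{\mathfrak m}$ at a prime is a field. These fields are formally real, since a sum of squares in $A$ vanishes only if each term does. By construction every element or its negative is a square, and every polynomial of odd degree has a root. So each $A_{\mathfrak m}$ is a real closed field containing $\R$.

\begin{proof}[Proof of part 2]
Write $Y=\{f(x,y)=0\}$. By Tarski's transfer principle, $f(x,y)=0$ has a solution $y$ in every $A_{\mathfrak m}$. Each solution extends to a clopen neighborhood, and patching finitely many gives a solution in $A$. So there are a cover $X'$ and a polynomial map $s(x,u)$ with $f(x,s)=0$ on $X'$. By (E2) and part 1,
\[ \int_y\br{Y}=\int_u\br{X'}\int_y\br{g(y)},\qquad g(y)=f(x,y+s)-f(x,s). \]
It remains to show that $\int_y\br{g(y)}=1$ whenever $g(0)=0$ identically in the other variables. Using (E6), (E5) with $d=1$, and part 1, we compute
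\begin{align*}
1&=\int_{y,t}[t]\br{tg(y)}=\int_{y,t,z}[t]\br{g(z)}\prod_i\br{z_i-ty_i}\\
&=\int_{t,z}[t]\br{g(z)}\prod_i\br{z_i-tz_i}
=\int_z\br{g(z)}\int_t[t]\br{(1-t)|z|^2}=\int_z\br{g(z)}.
\end{align*}
The second step uses that $tg(y)=g(ty)$ for $t=0,1$.
\end{proof}

\begin{proof}[Proof of part 3]
Let $\mathfrak m$ be a prime of $B$ containing $J$, and put $\mathfrak p=\mathfrak m\cap\R[x]$. A polynomial has finitely many critical values, so $H-c\in\mathfrak p$ for some $c\in\R$. The partial derivatives of $H$ also lie in $\mathfrak p$. In characteristic zero, $d$ is injective on the cotangent space of the local ring $\R[x]_{\mathfrak p}$ \cite[Cor.\ 16.13]{Ei}. Hence $H-c\in\mathfrak p^2\R[x]_{\mathfrak p}$. Since $JB_{\mathfrak m}=\mathfrak mB_{\mathfrak m}$, it follows that $H=c$ in the localization of $B/J^2$ at $\mathfrak m$.

The ring $B/J^2$ has the same spectrum as $A$. By compactness, $H=\sum c_it_i$ in this ring, for finitely many real $c_i$ and idempotents $t_i$. Lifting the $t_i$ to $B$, we get
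\[ H=\sum_ic_i(3t_i^2-2t_i^3)+\sum_la_lb_l,\qquad t_i^2-t_i,\ a_l,\ b_l\in J. \]
Choose a cover $X'$ on which all these elements of $J$ vanish. By part 1, (E1) and (E7), $\br{X'}$ absorbs $e^H$. Integrating over the new variables gives $\br{X}e^H=\br{X}$.
\end{proof}

\section{The estimate for tensors}
\label{app:estimate}

Here we prove Proposition \ref{prop:estimate}, in the notation of Section \ref{sec:passive}. We start with two algebraic lemmas. The first describes Nash functions as fixed points, as in Newton's method.

\begin{lemma}
\label{lem:newton}
Any finite subset of $\A$ is part of a list $f=(f_1,\dots,f_m)$ in $\A$ with $\Omega_{\R[x,f]/\R[x]}=0$. For such a list there is a polynomial map $\Phi(x,y)$ with $\Phi(x,f)=f$ and $\partial_y\Phi(x,f)=0$.
\end{lemma}

\begin{proof}
By the Artin--Mazur theorem \cite[Sec.\ 8.4]{BCR}, we can enlarge the set to a list whose graph over an open cube containing $D$ is open in a nonsingular $n$-dimensional real algebraic set. If the polynomials $R$ generate the ideal of that set, $N=\partial_yR(x,f)$ is injective at every point. So $\det(N^TN)$ vanishes nowhere, and it annihilates the module of K\"ahler differentials. Appending its reciprocal to the list makes that module zero.

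Vanishing of this module means that every vector in $\R[x,f]^m$ is $\partial_yR(x,f)$ for some polynomial relation $R(x,f)=0$. Choose relations $R_j$ giving the standard basis, and put $\Phi_j=y_j-R_j$.
\end{proof}

The second is a smooth version of Theorem \ref{thm:abel}.

\begin{lemma}
\label{lem:smoothabel}
Every $S\in\mathcal S$ is a finite sum of functions $\sigma(u)$ with $u\in\A$ and $\sigma'$ Nash near $u(D)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:newton} to the $\partial_iS$. The ring $\CC[x,f]$ is a domain of dimension $n$ whose differentials are generated by the $dx_i$. So it defines a smooth connected affine variety, on which $\sum\partial_iS\,dx_i$ is closed. Proposition \ref{prop:albanese} now gives a Nash map $a$ from an open cube containing $D$ to a group $G$, with $dS=a^*\mathrm{Re}\,\omega$.

Lift $a$ to a map $\tilde a$ through the covering $\exp\maps\mathrm{Lie}\,G\to G$, and put $b=\exp(\tilde a/N)$. This is Nash, since it is smooth and its graph is a connected component of the semialgebraic set $\{(x,g):Ng=a(x)\}$. For large $N$, the set $b(D)$ lies in the chart from the proof of Lemma \ref{lem:curves}. So $b=\sum c_j(u_j)$ with $u_j\in\A$. Writing $c_j^*\mathrm{Re}\,\omega=g_j(t)\,dt$, Equation \eqref{eq:addition} gives $dS=N\sum g_j(u_j)\,du_j$.
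\end{proof}

We also use some standard facts about the Chebyshev polynomials $\tau_m$ and their products $\tau_\nu=\prod\tau_{\nu_i}(x_i)$. Each norm $|\tau_\nu|_k$ grows polynomially in $\nu$. The Chebyshev coefficients of a smooth function $f$ are essentially the Fourier coefficients of $f(\cos\vartheta_1,\dots,\cos\vartheta_n)$, so they are $O(|f|_k(1+|\nu|)^{-k})$ for every $k$. Hence polynomials are dense in $C^\infty(D)$, and a seminorm that grows polynomially on the $\tau_\nu$ is bounded \emph{on polynomials} by some $C|\cdot|_k$. The difficulty is to get beyond polynomials, since $\K$ allows only finite sums. Below, $C$ denotes varying constants.

\begin{lemma}
\label{lem:q}
The function $q(u)=\|u\sq\|^{1/2}$ is a seminorm on $\A$, and $q(u)\le C|u|_k$ for some $k$.
\end{lemma}

\begin{proof}
Since $\K$ contains all tensor squares, $(u+v)\sq\preceq(1+a)u\sq+(1+a^{-1})v\sq$ for $a>0$. This gives the triangle inequality. If $g$ is Nash with $|g'|<a$ on $u(D)$, we have the contraction properties familiar from Dirichlet forms:
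\begin{equation}
\label{eq:contraction}
\pm\,u\otimes g(u)\preceq a\,u\sq,\qquad g(u)\sq\preceq a^2u\sq .
\end{equation}
The first is immediate. For the second, each of $v_\pm=au\pm g(u)$ is a Nash function of the other with positive derivative, and $v_+\otimes v_-+v_-\otimes v_+=2a^2u\sq-2g(u)\sq$. Apply this to $uv=\frac14(u+v)^2-\frac14(u-v)^2$ with $|u|_0=|v|_0=1$, and rescale, to get
\begin{equation}
\label{eq:product}
(uv)\sq\preceq5\big(|u|_0^2\,v\sq+|v|_0^2\,u\sq\big).
\end{equation}
As $q(x_i)\le1$, these inequalities show that $q(\tau_\nu)$ grows polynomially. So the bound holds for polynomials.

Take $f$ and $\Phi$ as in Lemma \ref{lem:newton}. Let $\pi$ run through a sequence of polynomial maps tending to $f$ in $C^\infty(D)$, and put $h=f-\pi$. Expanding $h=\Phi(x,\pi+h)-\pi$ gives
\begin{equation}
\label{eq:taylor}
h_j=\sum_\nu A_{j\nu}h^\nu ,
\end{equation}
with a fixed finite number of terms. The $A_{j\nu}$ are polynomials in $x$, bounded in $C^\infty(D)$, and they tend to zero when $|\nu|\le1$. Put $H=\sum h_j\sq$. By Equation \eqref{eq:product} and the bound for polynomials, the tensor square of each term is $\preceq o(1)(E+H)$. For $|\nu|\ge2$ this holds because a factor of some $|h_l|_0^2$ is always left over. So $H\preceq o(1)(E+H)$, and subtracting gives $H\preceq o(1)E$. Thus $q(h_j)\to0$, and the bound passes from $\pi_j$ to $f_j$ with the same constant.
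\end{proof}

Fix such a $k$. The failure of the chain rule for tensors is measured by
\[ L(f,\lambda)=f\otimes\lambda-\sum_ix_i\otimes\lambda\,\partial_if,\qquad \rho(f)=\sup_{\lambda\in\A,\ |\lambda|_k\le1}\|L(f,\lambda)\|. \]

\begin{lemma}
\label{lem:rho}
There is a $k'$ with $\rho(f)\le C|f|_{k'}$ for all $f\in\A$.
\end{lemma}

\begin{proof}
We have $L(1,\lambda)=L(x_i,\lambda)=0$ and
\begin{equation}
\label{eq:leibniz}
L(uv,\lambda)=L(u,v\lambda)+L(v,u\lambda)+\Delta(u,v,\lambda),
\end{equation}
where
\[ \Delta(u,v,\lambda)=(uv\otimes\lambda+\lambda\otimes uv)-(\lambda\otimes uv+u\otimes v\lambda+v\otimes u\lambda). \]
The two brackets are polarizations of $w\mapsto w\otimes w$ and $w\mapsto w\otimes w^2$. By Equation \eqref{eq:contraction}, $\|w\otimes w^2\|\le2|w|_0\,q(w)^2$. So Lemma \ref{lem:q} gives $\|\Delta(u,v,\lambda)\|\le C|u|_k|v|_k|\lambda|_k$, and hence
\begin{equation}
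\label{eq:rho}
\rho(uv)\le C\big(\rho(u)|v|_k+\rho(v)|u|_k+|u|_k|v|_k\big).
\end{equation}

Let $\upsilon_m$ be the Chebyshev polynomials of the second kind. Both kinds obey the recurrence $\tau_{m+1}=2x\tau_m-\tau_{m-1}$, so Equation \eqref{eq:leibniz} and induction give
\[ L(\tau_m(x_i),\lambda)=2\sum_{j=1}^{m-1}\Delta\big(x_i,\ \tau_j(x_i),\ \upsilon_{m-1-j}(x_i)\lambda\big). \]
Together with Equation \eqref{eq:rho}, this shows that $\rho(\tau_\nu)$ grows polynomially. So the bound holds for polynomials.

Now take $f$ and $\Phi$ as in Lemma \ref{lem:newton}. By Equation \eqref{eq:leibniz}, $L(f_j,\lambda)=L(\Phi_j(x,f),\lambda)$ equals $\sum_lL(f_l,\lambda\,\partial_{y_l}\Phi_j(x,f))$ plus finitely many terms $\Delta(u,v,w\lambda)$, with $u,v,w$ independent of $\lambda$. The first sum vanishes, so $\rho(f_j)$ is finite. With $h=f-\pi$ as before, $r=\max_j\rho(h_j)$ is then finite too. Equations \eqref{eq:taylor} and \eqref{eq:rho} give $r\le o(1)(1+r)$. So $r\to0$, and again the bound passes to $f_j$.
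\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
For $f\in\A$ we have $T_f=-L(f,1)$, so $\|T_f\|\le C|f|_{k'}$ by Lemma \ref{lem:rho}. For a function $\sigma(u)$ as in Lemma \ref{lem:smoothabel} we have $T_{\sigma(u)}=u\otimes\sigma'(u)-L(u,\sigma'(u))$, so
\[ \|T_{\sigma(u)}\|\le q(u)^2\sup_{u(D)}|\sigma''|+\rho(u)\,|\sigma'(u)|_k . \]
Write $S=\sum\sigma_j(u_j)$, approximate each $\sigma_j$ and its derivatives near $u_j(D)$ by polynomials $\pi_j$, and put $f=\sum\pi_j(u_j)\in\A$. Then $|S-f|_{k'}\to0$. The last inequality, applied to $\sigma_j-\pi_j$, shows that $\|T_S-T_f\|\to0$. Hence $\|T_S\|\le C|S|_{k'}$.
\end{proof}

\end{document}
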